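\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vP}{\mathbf{Pr}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vS}{\mathbf{S}}
\newcommand{\vPhi}{\mathbf{\Phi}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sV}{\mathcal{V}}

\begin{document}

\title{Kronecker Johnson-Lindenstrauss Transforms\\ via Flattening and Sampling}
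\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kronecker fast Johnson-Lindenstrauss transform (KFJLT) mixes a vector with a Kronecker product of $d$ randomly signed Fourier matrices and keeps $m$ random coordinates. Jin, Kolda and Ward proved that it embeds $p$ points of $\R^N$ with distortion $1\pm\eps$ once $m\gtrsim\eps^{-2}\log^{2d-1}(p)\log N$, up to lower-order logarithms. We give a short proof of their theorem for every $d\ge1$, with a universal constant. The proof does not use the restricted isometry property, the Hanson-Wright inequality, decoupling or symmetrization. We show that the signs make each vector small in one suitably chosen norm, and that sampling preserves the length of vectors that are small in this norm. Only three textbook inequalities are quoted. The same argument gives the exponent $d$ of Bamberger, Krahmer and Ward in place of $2d-1$.
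\end{abstract}

\section{Introduction}

Random linear maps can shrink the dimension of a data set while nearly preserving its geometry \cite{JL84}. When the data are tensors, it pays to use a map with matching tensor structure, which can be applied one factor at a time. Such a map has far fewer random bits than an unstructured one, and its analysis is correspondingly more delicate. This paper gives an elementary analysis of a standard map of this kind.

\subsection{Review of FJLT and KFJLT}

Let $N=n_1\cdots n_d$. The KFJLT of degree $d$ is the random matrix
\begin{equation}\label{eq:kfjlt}
\vPhi=\sqrt{\frac Nm}\;\vS\bigotimes_{k=d}^{1}(\vF_k\vD_{\xi_k})\in\C^{m\times N}.
\end{equation}
Here $\vF_k$ is the unitary discrete Fourier matrix of size $n_k$, and $\xi_k\in\{\pm1\}^{n_k}$ is a Rademacher vector. The matrix $\vS$ selects coordinates $t_1,\dots,t_m$, each uniform on $[N]$. All of $\xi_1,\dots,\xi_d,t_1,\dots,t_m$ are independent; sampling without replacement is covered in Remark~\ref{rem:replacement}.

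For $d=1$ this is the usual fast Johnson-Lindenstrauss transform (FJLT), which goes back to Ailon and Chazelle \cite{AC09}. Higher degrees were proposed by Battaglino, Ballard and Kolda \cite{BBK18} for fitting CP tensor models. Jin, Kolda and Ward \cite{JKW} proved the embedding guarantee restated below as Theorem~\ref{thm:main}.

\subsection{Our contribution: flattening in a stronger norm}

The classical analysis of the FJLT has two steps. The signs make the mixed vector small in $\ell_\infty$, and a vector that is small in $\ell_\infty$ can be sampled. The second step needs a union bound over the $p$ points, and this costs a factor $\log p$ that Theorem~\ref{thm:main} cannot afford at $d=1$. The earlier proofs that avoid this loss pass through the restricted isometry property (RIP) and then study a quadratic form in the signs.

We keep the two classical steps and change the norm. The new norm, defined in \eqref{eq:norm}, is small when a vector is the sum of a part with small Fourier $\ell_1$ norm and a part with even smaller entries.
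\begin{enumerate}
\item \emph{Flattening.} The bounded differences inequality applies to a Rademacher sum in any norm. One application per Kronecker factor bounds the new norm as well as the classical argument bounds the $\ell_\infty$ norm.
\item \emph{Sampling.} Vectors that are small in the new norm have approximations drawn from short lists. A union bound over these lists replaces the union bound over the points.
\end{enumerate}
No quadratic form in the signs appears, and the degree enters the argument only as the number of times one lemma is applied.

\subsection{Related work}\label{sec:related}

The proof in \cite{JKW} combines the RIP theorem of Haviv and Regev \cite{HR16}, an asymmetric version of the argument of Krahmer and Ward \cite{KW11}, and an induction with the Hanson-Wright inequality. Bamberger, Krahmer and Ward \cite{BKW} lowered the exponent of $\log p$ from $2d-1$ to $d$, and showed that $d$ is optimal for Hadamard factors. They use decoupling and moment bounds for higher-order chaos, again on top of \cite{HR16}. Both papers also prove statements about arbitrary RIP matrices, which we do not consider.

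The shortest earlier argument we know is that of Ahle and Knudsen \cite{AK19} and Ahle et al.\ \cite{A20}, written for Hadamard factors. It applies Khintchine's inequality one factor at a time and gives the exponent $d+1$. Malik and Becker \cite{MB20} obtain the same exponent for Kronecker-structured inputs. The exponent $d+1$ is small enough when $d\ge2$, but not when $d=1$. To reach the whole theorem by that route, one must add both \cite{KW11} and an RIP theorem. Our flattening step is the same factor-by-factor iteration, run in a different norm, and our sampling step replaces both additions.

Several other ideas are borrowed. Ailon and Liberty \cite{AL09} flatten in the $\ell_4$ norm using concentration of Rademacher sums. Our norm is a $K$-functional, and such functionals were linked to Rademacher sums by Montgomery-Smith \cite{MS90}. The sampling step belongs to the line of Rudelson and Vershynin \cite{RV08}, who chain approximations obtained by Maurey's empirical method \cite{P81}. Bourgain \cite{B14} and Haviv and Regev \cite{HR16} do this without symmetrization, by splitting vectors into level sets; see \cite{BDJR,BIK26} for sharper RIP bounds. We avoid level sets by using a self-normalized inequality of the kind found in \cite{BT08,D09}, and we average over random approximations as in PAC-Bayesian chaining \cite{AB07}. To our knowledge, the new elements are the use of the norm \eqref{eq:norm} to bypass the passage from RIP to embeddings, and the resulting short form of the sampling step.

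\subsection{Organization of the paper}

Section~\ref{sec:main} states the theorem. Section~\ref{sec:dimension} derives it from a flattening proposition and a sampling proposition, and Section~\ref{sec:probability} proves these two. Section~\ref{sec:discussion} discusses variants.

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$ and $y_+=\max(y,0)$, and $\vD_\xi$ for the diagonal matrix with diagonal $\xi$. Logarithms are natural unless a base is shown, and constants in $O(\cdot)$ are universal. Vectors in $\C^N$ are also viewed as functions on $[N]$, so that $|f|^2$ is the function $t\mapsto|f(t)|^2$. For $h:[N]\to\R$, put
\[
\mu(h)=\frac1N\sum_{t=1}^Nh(t),\qquad
\hat\mu(h)=\frac1m\sum_{i=1}^mh(t_i),\qquad
\nu(h)=\frac{\mu(h)+\hat\mu(h)}2.
\]

\section{Main result for KFJLT}\label{sec:main}

The following is Theorem~2.1 of \cite{JKW}, with the term $2^{-\Omega(\log N)}$ in its failure probability made explicit as $1/N$.

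\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. Let $d\ge1$, $N=n_1\cdots n_d$ and $\eps,\eta\in(0,1)$. Let $\sE\subset\R^N$ have $p\ge N$ elements, and put $L=\log(dp/\eta)$. If
\begin{equation}\label{eq:m}
m\ge C\,\eps^{-2}\,L^{2d-1}\,\log^4\!\Big(\frac{L^d}{\eps}\Big)\,\log N,
\end{equation}
then the KFJLT \eqref{eq:kfjlt} satisfies
\[
\vP\Big(\big|\|\vPhi\vx\|_2^2-\|\vx\|_2^2\big|\le\eps\|\vx\|_2^2\ \text{ for all }\vx\in\sE\Big)\ge1-\eta-\frac1N.
\]
\end{theorem}

\begin{remark}\label{rem:sharper}
The proof shows that, for $N\ge2$ and a universal constant $C'$, condition \eqref{eq:m} can be relaxed to
\[
m\ge C'\,\eps^{-2}\,d\,(36L)^d\,\log(36L)\,\log^2\!\Big(\frac{2L}{\log N}\Big)\,\log N.
\]
This has the exponent $d$ of \cite{BKW} and no factor $\log(1/\eps)$.
\end{remark}

\subsection{Preliminaries}

Put $\vA=\sqrt N\bigotimes_{k=d}^1\vF_k$ and $\zeta=\bigotimes_{k=d}^1\xi_k$, so that $\vPhi=m^{-1/2}\,\vS\vA\vD_\zeta$. The columns $\va_1,\dots,\va_N$ of $\vA$ satisfy $\|\va_i\|_\infty\le1$, and $\vA/\sqrt N$ is unitary. Hence the mixed vector $f=\vA\vD_\zeta\vx$ satisfies
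\begin{equation}\label{eq:means}
\mu(|f|^2)=\|\vx\|_2^2,\qquad \hat\mu(|f|^2)=\|\vPhi\vx\|_2^2.
\end{equation}

\section{Bounding the embedding dimension in Theorem~\ref{thm:main}}\label{sec:dimension}

\subsection{Flattening and sampling}

Fix $N\ge2$ and $L\ge\log N$, and put $K=L/\log N\ge1$. For $f\in\C^N$ define
\begin{equation}\label{eq:norm}
\|f\|_*=\min_{\vv\in\R^N}\Big\{\|\vv\|_1+\sqrt K\,\|f-\vA\vv\|_\infty\Big\}.
\end{equation}
This is a norm on $\C^N$, regarded as a real vector space, and
\begin{equation}\label{eq:compare}
\|f\|_\infty\le\|f\|_*\le\sqrt K\,\|f\|_\infty,\qquad \|\va_i\|_*\le1.
\end{equation}
The first inequality follows from $\|\vA\vv\|_\infty\le\|\vv\|_1$. For the other two, take $\vv=0$ and the $i$-th coordinate vector, respectively.

\begin{proposition}[Flattening]\label{prop:flat}
For every fixed $\vx\in\R^N$,
\[
\vP\Big(\|\vA\vD_\zeta\vx\|_*>(36L)^{d/2}\|\vx\|_2\Big)\le dN e^{-2L}.
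\]
\end{proposition}

\begin{proposition}[Sampling]\label{prop:sample}
Let $R\ge\max(e,\sqrt K)$ and $\eps\in(0,1)$. Let $\sV\subset\C^N$ be a fixed set of at most $e^L=N^K$ vectors $f$, each with $\mu(|f|^2)=1$ and $\|f\|_*\le R$. If
\begin{equation}\label{eq:msample}
m\ge C_0\,\eps^{-2}\,R^2\,\log R\,\log^2(2K)\,\log N,
\end{equation}
where $C_0$ is a universal constant, then with probability at least $1-1/N$ every $f\in\sV$ satisfies $|\hat\mu(|f|^2)-1|\le\eps$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By homogeneity we may take $\sE$ to consist of at most $p$ unit vectors. We may also assume $N\ge2$. Put $R=(36L)^{d/2}$, which is at least $\max(e,\sqrt K)$. By Proposition~\ref{prop:flat}, all vectors of $\sV=\{\vA\vD_\zeta\vx:\vx\in\sE\}$ have $\|\cdot\|_*$-norm at most $R$, except with probability $p\,dNe^{-2L}\le\eta$. Condition on such signs and apply Proposition~\ref{prop:sample}. By \eqref{eq:means}, the conclusion of the theorem holds under \eqref{eq:msample}. This proves Remark~\ref{rem:sharper}.

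It remains to check that \eqref{eq:m} implies \eqref{eq:msample}. The theorem is vacuous unless $\eta<1-1/N$. In that case $p/\eta\ge N^2/(N-1)\ge4$, so $L\ge\log(4d)\ge\log4>1$. Consequently $\log R$, $\log(2K)$ and $1$ are each $O(\log(L^d/\eps))$. Moreover
\[
\frac{R^2}{L^{2d-1}}=36\Big(\frac{36}{L}\Big)^{d-1}\le36\,\sup_{k\ge1}\Big(\frac{36}{\log(4k)}\Big)^{k-1}<\infty,
\]
so a single constant $C$ works for all $d$.
\end{proof}

\section{Bounding the probabilities in Propositions~\ref{prop:flat} and~\ref{prop:sample}}\label{sec:probability}

\subsection{Proof ingredients}

We quote three standard facts \cite[Sections 2.5, 2.6 and 6.1]{BLM13}.
\begin{enumerate}
\item \emph{Maximal inequality.} If $W_1,\dots,W_M$ are real Rademacher sums whose coefficient vectors have $\ell_2$ norm at most $\sigma$, then $\E\max_jW_j\le\sigma\sqrt{2\log M}$.
\item \emph{Bounded differences.} If $Z$ is a function of independent signs and flipping the $i$-th sign changes $Z$ by at most $2c_i$, then $\vP(Z>\E Z+u)\le\exp(-u^2/(2\sum_ic_i^2))$ for $u>0$.
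\item \emph{Hoeffding's inequality.} If $z$ is the average of $s$ independent complex random variables of modulus at most $R$, then $\vP(|z-\E z|>u)\le4\exp(-su^2/(4R^2))$ for $u>0$. This is the real inequality applied to the real and imaginary parts.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:flat}}

\begin{lemma}\label{lem:onefactor}
Fix $f_1,\dots,f_n\in\C^N$ and let $\xi$ be a Rademacher vector. With probability at least $1-e^{-2L}$,
\[
\Big\|\sum_i\xi(i)f_i\Big\|_*^2\le36L\sum_i\|f_i\|_*^2.
\]
\end{lemma}

\begin{proof}
Put $Y=\sum_i\xi(i)f_i$ and $\sigma^2=\sum_i\|f_i\|_*^2$. Since $\|f_i\|_\infty\le\|f_i\|_*$, the maximal inequality applies to the $4N$ sums $\pm\operatorname{Re}Y(t)$ and $\pm\operatorname{Im}Y(t)$. With \eqref{eq:compare} it gives
\[
\E\|Y\|_*\le\sqrt K\;\E\|Y\|_\infty\le2\sigma\sqrt{K\log(4N)}\le4\sigma\sqrt L.
\]
Flipping $\xi(i)$ changes $\|Y\|_*$ by at most $2\|f_i\|_*$. Hence $\|Y\|_*$ exceeds its mean by more than $2\sigma\sqrt L$ with probability at most $e^{-2L}$.
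\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Identify $i\in[N]$ with $(i_1,\dots,i_d)\in[n_1]\times\dots\times[n_d]$, so that $\zeta(i)=\xi_1(i_1)\cdots\xi_d(i_d)$. Sum out one index at a time:
\[
f^{(0)}_{i_1,\dots,i_d}=x(i)\,\va_i,\qquad
f^{(k)}_{i_{k+1},\dots,i_d}=\sum_{i_k=1}^{n_k}\xi_k(i_k)\,f^{(k-1)}_{i_k,\dots,i_d}\quad(1\le k\le d).
\]
Let $Q_k$ be the sum of the squared $\|\cdot\|_*$-norms of the vectors at stage $k$. Then $Q_0\le\|\vx\|_2^2$ by \eqref{eq:compare}, and $Q_d=\|\vA\vD_\zeta\vx\|_*^2$. Condition on $\xi_1,\dots,\xi_{k-1}$ and apply Lemma~\ref{lem:onefactor} to each of the at most $N$ sums at stage $k$. This gives $Q_k\le36L\,Q_{k-1}$, except with probability $Ne^{-2L}$. A union bound over $k$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sample}}

We need a deviation bound for one function, and a supply of approximations. The deviation bound involves only second moments.

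\begin{lemma}\label{lem:deviation}
Fix $h:[N]\to\R$ and $\lambda,u>0$. With probability at least $1-2e^{-u}$,
\[
|\hat\mu(h)-\mu(h)|\le\lambda\,\nu(h^2)+\frac{u}{\lambda m}.
\]
\end{lemma}

\begin{proof}
For real $y$ we have $e^{y-y^2/2}\le(1-y+y^2/2)^{-1}\le1+y+y^2/2$. These follow from $e^{-w}\ge1-w$ and $(1-y+y^2/2)(1+y+y^2/2)=1+y^4/4$. Take $y=\lambda h(t_i)$. By independence,
\begin{equation}\label{eq:mgf}
\E\exp\Big(m\lambda\,\hat\mu(h)-\tfrac12m\lambda^2\hat\mu(h^2)\Big)
\le\exp\Big(m\lambda\,\mu(h)+\tfrac12m\lambda^2\mu(h^2)\Big).
\end{equation}
Now apply Markov's inequality, for $h$ and for $-h$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\sV$ and $R$ be as in Proposition~\ref{prop:sample}, and put $B=400R^2\log R$. For each integer $s\ge1$ there is a fixed set $\sG_s$ of at most $N^{2s}$ real functions on $[N]$ with the following property. For every $f\in\sV$, some random element $g$ of $\sG_s$ satisfies
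\begin{equation}\label{eq:approx}
\E\big(g(t)-|f(t)|^2\big)^2\le\frac Bs\big(|f(t)|^2+1\big)\qquad\text{for all }t\in[N].
\end{equation}
One can take $g=0$ when $s=1$, and $g=|f|^2$ when $s>K$.
\end{lemma}

\begin{proof}
The two special cases hold because $\|f\|_\infty\le R$ and $|\sV|\le N^K$. Let $1<s\le K$, and put $\theta=5R\sqrt{(\log R)/s}$. By \eqref{eq:norm} there is $\vv\in\R^N$ with
\[
\|\vv\|_1\le R,\qquad \|f-\vA\vv\|_\infty\le R/\sqrt K\le\theta/5.
\]
Thus $\vA\vv$ is the mean of a probability distribution on the $2N$ vectors $\pm R\va_i$. Let $z$ be the average of $s$ independent draws from this distribution, and put
\[
g=(|z|-\theta)_+^2.
\]
Let $\sG_s$ consist of the functions obtained in this way from all $(2N)^s\le N^{2s}$ sequences of draws. This set does not depend on $f$.

Fix $t$. Hoeffding's inequality with $u=4\theta/5$ gives $|z(t)-f(t)|\le\theta$, except with probability $4R^{-4}$. When this bound holds, $|f(t)|-2\theta\le\sqrt{g(t)}\le|f(t)|$, and so
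\[
0\le|f(t)|^2-g(t)\le4\theta|f(t)|.
\]
In every case, $g(t)$ and $|f(t)|^2$ lie in $[0,R^2]$. The left side of \eqref{eq:approx} is therefore at most $16\theta^2|f(t)|^2+4$. Finally, $16\theta^2=B/s$, and $B/s\ge4$ because $s\le K\le R^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Put $J=1+\lfloor\log_2K\rfloor$, so that $2^J>K$, and put $\lambda=\eps/(24BJ)$. For $1\le j\le J$, the set of differences $\sH_j=\sG_{2^j}-\sG_{2^{j-1}}$ has at most $N^{3\cdot2^j}$ elements. Apply Lemma~\ref{lem:deviation} to each of them, with $2^j\lambda$ in place of $\lambda$ and $u=5\cdot2^j\log N$. Except with probability $\sum_{j\ge1}2N^{-2\cdot2^j}\le1/N$,
\begin{equation}\label{eq:event}
|\hat\mu(h)-\mu(h)|\le2^j\lambda\,\nu(h^2)+\frac{5\log N}{\lambda m}\qquad\text{for all }j\in[J]\text{ and }h\in\sH_j.
\end{equation}

Fix a sample $t_1,\dots,t_m$ satisfying \eqref{eq:event}. Let $f\in\sV$ and $\Delta=|\hat\mu(|f|^2)-1|$. For $0\le j\le J$, let $g_j\in\sG_{2^j}$ be the random function from Lemma~\ref{lem:approx}, with $g_0=0$ and $g_J=|f|^2$. The differences $h_j=g_j-g_{j-1}\in\sH_j$ sum to $|f|^2$. By \eqref{eq:approx} they satisfy, pointwise,
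\[
\E h_j^2\le2\Big(\frac B{2^j}+\frac B{2^{j-1}}\Big)(|f|^2+1)=\frac{6B}{2^j}(|f|^2+1).
\]
Sum \eqref{eq:event} over $h_1,\dots,h_J$ and take the expectation over the $g_j$, keeping the sample fixed. Since $\nu(|f|^2+1)\le2+\Delta/2$, we get
\[
\Delta\le6BJ\lambda\Big(2+\frac\Delta2\Big)+\frac{5J\log N}{\lambda m}
=\frac\eps2+\frac{\eps\Delta}8+\frac{120BJ^2\log N}{\eps m}.
\]
As $J\le\log_2(2K)$, condition \eqref{eq:msample} with $C_0=4\cdot10^5$ makes the last term at most $\eps/4$. Then $\Delta\le3\eps/4+\Delta/8$, and hence $\Delta\le\eps$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further discussions}\label{sec:discussion}

\subsection{Degree one vs higher degrees}

For $d\ge2$, Theorem~\ref{thm:main} already follows from Proposition~\ref{prop:flat} and Lemma~\ref{lem:deviation}. Take $h=|f|^2\le R^2$, $\lambda=\eps/(4R^2)$ and $u=L+\log(2N)$, and use a union bound over $\sV$. Then $m=O(\eps^{-2}R^2L)$ rows suffice, and $R^2L=36^dL^{d+1}=O(L^{2d-1})$ as in Section~\ref{sec:dimension}. This shortcut uses only $\|f\|_\infty\le R$, and it is in essence the argument of \cite{AK19,A20}.

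Lemma~\ref{lem:approx} and the telescoping sum are what add the case $d=1$ and the exponent $d$. That case is the hard one. Applied to a net of the real $s$-sparse unit vectors as in \cite{BDDW08}, it shows that $s\log^{O(1)}N$ random Fourier rows have the RIP of order $s$. Any self-contained proof of Theorem~\ref{thm:main} must therefore be strong enough to give this fact.

\subsection{Other sampling and mixing strategies}

\begin{remark}\label{rem:replacement}
Theorem~\ref{thm:main} also holds if $\vS$ selects $m\le N$ distinct rows uniformly at random. Independence of the $t_i$ was used only in \eqref{eq:mgf}. The expectation of a continuous convex function of a sample sum is no larger without replacement than with it \cite[Theorem~4]{H63}, so \eqref{eq:mgf} remains true.
\end{remark}

\begin{remark}
The Kronecker structure of $\vA$ was never used, only that of the signs. The proof therefore applies to any $\vA$ such that $\vA/\sqrt N$ is unitary and the entries of $\vA$ have modulus at most $1$, including Hadamard matrices. If the entries are bounded by $\kappa\ge1$ instead, as for cosine transforms, replace $\vA$ by $\vA/\kappa$ in \eqref{eq:norm} and in Lemma~\ref{lem:approx}. Then \eqref{eq:msample} suffices with $R=\kappa(36L)^{d/2}$.
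\end{remark}

\begin{thebibliography}{99}\small

\bibitem{A20} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff and A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. In \emph{Proc. SODA}, 2020.

\bibitem{AK19} T.~D. Ahle and J.~B.~T. Knudsen. Almost optimal tensor sketch. arXiv:1909.01821, 2019.

\bibitem{AC09} N.~Ailon and B.~Chazelle. The fast Johnson-Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.} 39, 2009.

\bibitem{AL09} N.~Ailon and E.~Liberty. Fast dimension reduction using Rademacher series on dual BCH codes. \emph{Discrete Comput. Geom.} 42, 2009.

\bibitem{AB07} J.-Y. Audibert and O.~Bousquet. Combining PAC-Bayesian and generic chaining bounds. \emph{J. Mach. Learn. Res.} 8, 2007.

\bibitem{BKW} S.~Bamberger, F.~Krahmer and R.~Ward. Johnson-Lindenstrauss embeddings with Kronecker structure. \emph{SIAM J. Matrix Anal. Appl.} 43, 2022. arXiv:2106.13349.

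\bibitem{BDDW08} R.~Baraniuk, M.~Davenport, R.~DeVore and M.~Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.} 28, 2008.

\bibitem{BBK18} C.~Battaglino, G.~Ballard and T.~G. Kolda. A practical randomized CP tensor decomposition. \emph{SIAM J. Matrix Anal. Appl.} 39, 2018.

\bibitem{BT08} B.~Bercu and A.~Touati. Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18, 2008.

\bibitem{BLM13} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{B14} J.~Bourgain. An improved estimate in the restricted isometry problem. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2116, 2014.

\bibitem{BDJR} S.~Brugiapaglia, S.~Dirksen, H.~C. Jung and H.~Rauhut. Sparse recovery in bounded Riesz systems with applications to numerical methods for PDEs. arXiv:2005.06994, 2020.

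\bibitem{BIK26} W.~Burstein, A.~Iosevich and B.~Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568, 2026.

\bibitem{D09} B.~Delyon. Exponential inequalities for sums of weakly dependent variables. \emph{Electron. J. Probab.} 14, 2009.

\bibitem{HR16} I.~Haviv and O.~Regev. The restricted isometry property of subsampled Fourier matrices. In \emph{Proc. SODA}, 2016. arXiv:1507.01768.

\bibitem{H63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem{JKW} R.~Jin, T.~G. Kolda and R.~Ward. Faster Johnson-Lindenstrauss transforms via Kronecker products. \emph{Inf. Inference} 10, 2021. arXiv:1909.04801.

\bibitem{JL84} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26, 1984.

\bibitem{KW11} F.~Krahmer and R.~Ward. New and improved Johnson-Lindenstrauss embeddings via the restricted isometry property. \emph{SIAM J. Math. Anal.} 43, 2011.

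\bibitem{MB20} O.~A. Malik and S.~Becker. Guarantees for the Kronecker fast Johnson-Lindenstrauss transform using a coherence and sampling argument. \emph{Linear Algebra Appl.} 602, 2020. arXiv:1911.08424.

\bibitem{MS90} S.~J. Montgomery-Smith. The distribution of Rademacher sums. \emph{Proc. Amer. Math. Soc.} 109, 1990.

\bibitem{P81} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--81.

\bibitem{RV08} M.~Rudelson and R.~Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61, 2008.

\end{thebibliography}

\end{document}
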